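\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title[Conjugacy among iterated exchange moves]{Iterated exchange moves are at most two-to-one outside a uniformly bounded set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which iterates of a non-degenerate exchange move are conjugate, apart from at most $24$ of them: either no two are conjugate, or they are conjugate exactly in pairs, by a reflection of the index. So a conjugacy class contains at most $26$ iterates, whatever the braid and the number of strands. We also compute the entropy of the $k$-th iterate up to an error $O(1/|k|)$.
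\end{abstract}

\maketitle

Write $\sigma_1,\ldots,\sigma_{n-1}$ for the Artin generators of the braid group $B_n$, $\widehat{\beta}$ for the closure of a braid $\beta$, and $\beta\sim\beta'$ for conjugacy in $B_n$. By a theorem of Birman and Menasco \cite{BM}, the $n$-braids with a given closure fall into finitely many classes under conjugation and exchange moves. Ito \cite{It} proved a converse: the iterates of any non-degenerate exchange move have unbounded entropy, and so they lie in infinitely many conjugacy classes.

That theorem does not bound the number of iterates in one conjugacy class. This leaves a finer question: \emph{Which iterates of an exchange move are conjugate to each other?}

Answers are known under additional hypotheses. When $\widehat\beta$ is a knot, the Conway polynomial computation of Shinjo and Stoimenow \cite{SS} shows that at most two iterates are mutually conjugate. Stoimenow \cite{St1,St2} studied the sharper property of \emph{subsymmetry}: two different iterates can be conjugate only if their indices have one fixed sum. In \cite{St2} he proved it under generic conditions on linking numbers, provided that the permutation of $\beta$ does not fix both edge strands.

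Here we answer the question for every non-degenerate exchange move, except for a set of iterates whose size is bounded by an absolute constant. The setting is that of \cite{SS,It}.

\begin{definition}
Let $n\geq4$ and let $\tau=(\sigma_2\cdots\sigma_{n-2})^{n-2}$ be the full twist on the \emph{middle strands} $2,\ldots,n-1$. Suppose that $\beta=AB$ with $A\in\langle\sigma_1,\ldots,\sigma_{n-2}\rangle$ and $B\in\langle\sigma_2,\ldots,\sigma_{n-1}\rangle$. The \emph{iterates} of this exchange move are the braids
\[ \beta_k=A\tau^kB\tau^{-k}\qquad(k\in\Z), \]
all of which have the same closure. The move is \emph{non-degenerate} if neither $A$ nor $B$ commutes with $\tau$.
\end{definition}

Braids act on the left as mapping classes of the disk with punctures $p_1,\ldots,p_n$. Then $\tau$ is the Dehn twist $T_c$ along the round curve $c$ enclosing $p_2,\ldots,p_{n-1}$. With $i(\cdot,\cdot)$ denoting geometric intersection number, put
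\[ I_A=i(c,Ac),\qquad I_B=i(c,Bc). \]

\begin{theorem}\label{theorem:main}
For every non-degenerate exchange move there is a set $E\subset\Z$, the union of two sets of at most $12$ consecutive integers, such that exactly one of the following holds.
\begin{enumerate}
\item[(i)] The braids $\beta_k$ with $k\notin E$ are pairwise non-conjugate.
\item[(ii)] There is $\mu\in\Z$ such that $\beta_k\sim\beta_{\mu-k}$ for every $k\in\Z$. For $k,l\notin E$ we have $\beta_k\sim\beta_l$ only if $l=k$ or $l=\mu-k$.
\end{enumerate}
Case {\rm(ii)} can occur only if $I_A=I_B$. In particular, a conjugacy class contains $\beta_k$ for at most $26$ values of $k$, and any $N$ values of $k$ give at least $(N-24)/2$ conjugacy classes.
\end{theorem}

The same method turns the unboundedness of entropy into an asymptotic formula. As in \cite{It}, $\ent(f)$ is the infimum of the topological entropies of the representatives of $f$.

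\begin{theorem}\label{theorem:entropy}
For every non-degenerate exchange move,
\[ \ent(\beta_k)=2\log|k|+\log(I_AI_B)+O(1/|k|)\qquad(|k|\to\infty). \]
\end{theorem}

The best possible bound in place of $26$ would be $2$, and it would follow from subsymmetry. We do not prove this in general. We do prove it for two classes of hyperbolic links, where both edge strands are allowed to be fixed.

\begin{theorem}\label{theorem:hyp}
Let $\beta=AB$ be as above, with $\widehat\beta$ a hyperbolic link. Assume one of the following.
\begin{enumerate}
\item[(a)] $\widehat\beta$ has at least three components, and all linking numbers are zero.
\item[(b)] $\beta$ is pure, and neither edge strand has linking number $1$ with every middle strand, or $-1$ with every middle strand.
\end{enumerate}
Then there is $\mu\in\Z$ such that $\beta_k\sim\beta_l$ implies $l=k$ or $l=\mu-k$.
\end{theorem}

Collapse the boundary of the disk to a puncture $\infty$, and give the resulting punctured sphere $S$ a complete hyperbolic metric of finite area. A \emph{curve} is an essential simple closed curve in $S$. An \emph{arc} is a simple arc from $\infty$ to some $p_j$. Both are taken up to isotopy and represented by geodesics, and common ends at punctures do not count as intersections. We say that $\alpha$ \emph{misses} $\alpha'$ if $i(\alpha,\alpha')=0$, and that it \emph{crosses} $\alpha'$ otherwise.

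A \emph{twisting function} for a curve $d$ is a real function $\theta$, defined on the curves and arcs that cross $d$, such that
\begin{equation}\label{eq:twist}
i(\alpha,\alpha')\ \geq\ i(\alpha,d)\,i(\alpha',d)\,\bigl(|\theta(\alpha)-\theta(\alpha')|-1\bigr).
\end{equation}
In particular $|\theta(\alpha)-\theta(\alpha')|\leq1$ if $\alpha$ misses $\alpha'$. If $f$ is a braid, then $\theta\circ f^{-1}$ is a twisting function for $f(d)$. The next lemma is a variant of the twisting estimates of Fathi \cite{Fa}, on which \cite{It} also relies. We prove it because we need arcs and explicit constants.

\begin{lemma}\label{lemma:twist}
Every curve $d$ has a twisting function $\theta$ with $\theta(T_d\alpha)=\theta(\alpha)+1$.
\end{lemma}

\begin{proof}
Fix a lift $\tilde d\subset\mathbb H^2$ and a generator $g$ of its stabilizer. Parametrize $\tilde d$ by $\mathbb R$ so that $g$ acts as translation by $1$. Let $U_+$ and $U_-$ be the two regions adjacent to $\tilde d$ in the complement of all lifts of $d$.

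An \emph{exit} of $U_\pm$ is a boundary line of $U_\pm$ other than $\tilde d$, or a cusp point of $U_\pm$. For an exit $e$, let $J(e)$ be the closed interval at infinity that $e$ cuts off from $U_\pm$, or the cusp point itself. These sets are pairwise disjoint. Let $\xi(e)\in\mathbb R$ be the foot of the perpendicular from $e$ to $\tilde d$. When prolonged, this perpendicular ends in $J(e)$. So if two exits on the same side satisfy $\xi(e)<\xi(e')$, then $J(e)$ precedes $J(e')$ in the direction of $\tilde d$.

Call a lift of $\alpha$ that crosses $\tilde d$ a \emph{strand}. The group $\langle g\rangle$ acts freely on the strands, with $i(\alpha,d)$ orbits. The ends of a strand $s$ lie in $J(e_+)$ and $J(e_-)$ for exits $e_\pm$ of $U_\pm$. Put $\xi_\pm(s)=\xi(e_\pm)$ and $\theta(s)=\xi_+(s)-\xi_-(s)$. This number is constant on each orbit, and we let $\theta(\alpha)$ be its mean over the orbits. One lift of $T_d$ preserves all exits of $U_-$ and acts on the exits of $U_+$ as $g^{\pm1}$. Choosing $g$ so that the sign is $+$ gives $\theta(T_d\alpha)=\theta(\alpha)+1$.

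Let $s,s'$ be strands of $\alpha,\alpha'$. At least $|\theta(s)-\theta(s')|-1$ integers $j$ lie strictly between $\xi_+(s)-\xi_+(s')$ and $\xi_-(s)-\xi_-(s')$. For each such $j$ the ends of $s$ and $g^js'$ are linked, so these lines cross. They have different exits on both sides, so $\tilde d$ is the only lift of $d$ that meets both. Hence a deck transformation carrying one such pair of lines to another belongs to $\langle g\rangle$. Thus, as $s$ and $s'$ run over representatives of the orbits, different triples $(s,s',j)$ give different points of $\alpha\cap\alpha'$. Summing and using the triangle inequality gives \eqref{eq:twist}.
\end{proof}

Call a curve \emph{large} if the disk that it bounds on the side away from $\infty$ contains exactly $n-2$ punctures.

\begin{lemma}\label{lemma:large}
If two different large curves $d,d'$ miss an arc $x$, then $i(d,d')\geq2$, and $x$ is the only arc that misses both.
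\end{lemma}

\begin{proof}
Let $D,D'$ be the disks bounded by $d,d'$. Each contains $n-2$ of the $n-1$ punctures that are not ends of $x$. Since $2(n-2)>n-1$, the disks meet. They are not nested, because $d\neq d'$. So $d$ crosses $d'$, and it does so an even number of times.

Suppose that an arc $x'\neq x$ also misses $d$ and $d'$. Together with its ends, $x\cup x'$ is a connected graph in the sphere, so its complementary regions are open disks. One region $R$ contains both $D$ and $D'$. If $R$ contained $n-1$ punctures, then $x$ and $x'$ would join the two punctures of a twice-punctured disk, and would be isotopic. So $R$ contains exactly $n-2$ punctures. Both $d$ and $d'$ enclose all of them inside $R$, which gives $d=d'$, a contradiction.
\end{proof}

The curves $c_h$ in the next definition are a version of the sequence used in \cite{It}. What we add is the arcs between them, which make the sequence rigid.

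\begin{definition}
Let $f\in B_n$. Consider a sequence of arcs $(x_h)_{h\in\Z}$ such that $f(x_h)=x_{h+2}$, and such that $x_h$ and $x_{h+1}$ miss each other and end at different punctures $p_j$. Let $c_h$ be the large curve that bounds a regular neighborhood of $x_h\cup x_{h+1}$ and its three ends. The sequence is an \emph{$f$-chain} if $c_h\neq c_{h+1}$ for all $h$. In that case $w_h=i(c_h,c_{h+1})\geq2$ by Lemma \ref{lemma:large}. The chain is \emph{twisted} if every $c_h$ has a twisting function $\theta_h$ with
\[ t_h=|\theta_h(c_{h+1})-\theta_h(c_{h-1})|\geq6. \]
\end{definition}

\begin{proposition}\label{prop:rigid}
If $(x_h)$ and $(x'_h)$ are twisted $f$-chains, with curves $c_h$ and $c'_h$, then there is $s\in\Z$ such that $c'_h=c_{h+s}$ for all $h$.
\end{proposition}

\begin{proof}
For a curve or an arc $\alpha$ write $u_h=i(\alpha,c_h)$.

\begin{claim}\label{claim:growth}
If $u_h>0$ and $u_{h-1}\leq u_h$, then $|\theta_h(\alpha)-\theta_h(c_{h-1})|\leq\frac32$, with strict inequality if $u_{h-1}<u_h$. Moreover
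\[ u_{h+1}\geq w_h\bigl(t_h-\tfrac52\bigr)u_h>u_h. \]
The corresponding statement with the order of the indices reversed also holds.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:growth}]
By \eqref{eq:twist}, $|\theta_h(\alpha)-\theta_h(c_{h-1})|\leq1+u_{h-1}/(w_{h-1}u_h)$, which gives the first assertion. Hence $|\theta_h(\alpha)-\theta_h(c_{h+1})|\geq t_h-\frac32$. Now apply \eqref{eq:twist} to $\alpha$ and $c_{h+1}$.
\end{proof}

Let $\alpha$ be an arc. If $u_{h-1}=u_h=0$, then $\alpha=x_h$ by Lemma \ref{lemma:large}, so no three consecutive $u_h$ vanish. With Claim \ref{claim:growth}, this shows that the minimum of $(u_h)$ is attained at one index or at two consecutive indices. Let $m(\alpha)$ be the least of them. The sequence $(u_h)$ strictly decreases up to $m(\alpha)$ and strictly increases from $m(\alpha)+1$ on. We note three consequences:
\begin{itemize}
\item $m(f\alpha)=m(\alpha)+2$;
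\item $x_h$ misses exactly $c_{h-1}$ and $c_h$, so $m(x_h)=h-1$;
\item an arc that is not one of the $x_h$ misses at most one $c_h$.
\end{itemize}

\begin{claim}\label{claim:jump}
Let $\alpha_0,\ldots,\alpha_r$ be curves or arcs, each missing the next, with $r\leq3$. If $\alpha_0,\alpha_r$ are arcs and $m(\alpha_0)<h<m(\alpha_r)$, then some $\alpha_j$ misses $c_h$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:jump}]
Otherwise $\theta_h$ is defined on all the $\alpha_j$. Claim \ref{claim:growth} gives $|\theta_h(\alpha_0)-\theta_h(c_{h-1})|\leq\frac32$ and $|\theta_h(\alpha_r)-\theta_h(c_{h+1})|<\frac32$. Each step from $\alpha_j$ to $\alpha_{j+1}$ changes $\theta_h$ by at most $1$. So $t_h<3+r\leq6$, a contradiction.
\end{proof}

\begin{claim}\label{claim:cover}
Every $c_h$ misses some $x'_j$, and every $c'_j$ misses some $x_h$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:cover}]
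Recall that $m(x'_{j+2})=m(x'_j)+2$. Let $j$ be the largest index with $m(x'_j)<h$, and let $j'$ be the smallest index above $j$ with $m(x'_{j'})>h$. All arcs strictly between these two have $m=h$, so their indices have different parities. Hence $j'-j\leq3$, and Claim \ref{claim:jump} applies to $x'_j,\ldots,x'_{j'}$. The second assertion follows by interchanging the chains.
\end{proof}

\begin{claim}\label{claim:common}
The two chains have an arc in common.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:common}]
Assume that they do not. Then each $x'_j$ misses at most one $c_h$. By Claim \ref{claim:cover} and periodicity, $x'_0$ and $x'_1$ each miss exactly one, and the two indices have different parities. Name these two arcs $y,y'$ so that $y$ misses $c_p$ and $y'$ misses $c_q$, with $p<q$. Thus $m(y)=p$ and $m(y')=q$. Claim \ref{claim:jump}, applied to $y,y'$, gives $q=p+1$.

The curve $c'_0$ misses both $y$ and $y'$, so it differs from $c_p$ and from $c_q$. By Lemma \ref{lemma:large} it crosses both of them. By the same lemma, $y$ is the only arc missing $c'_0$ and $c_p$, and $y'$ is the only arc missing $c'_0$ and $c_q$.

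By Claim \ref{claim:cover} some $x_j$ misses $c'_0$. As $x_j\neq y,y'$, it crosses $c_p$ and $c_q$. Hence $j<p$ or $j>q+1$. If $j<p$, the sequence $x_j,c'_0,y'$ contradicts Claim \ref{claim:jump} for $h=p$. If $j>q+1$, the sequence $y,c'_0,x_j$ contradicts it for $h=q$.
\end{proof}

Shift the indices of the second chain so that $x'_0=x_0$. Then $x'_{\pm2}=x_{\pm2}$ as well. We show that $c_0=c'_0$, by the two-sided argument familiar from Behrstock's inequality \cite{Be}.

Suppose that $c_0\neq c'_0$. Both miss $x_0$, so Lemma \ref{lemma:large} shows that $i(c_0,c'_0)\geq2$ and that $x'_1$ crosses $c_0$. The terms of the sequence
\[ c_1,\quad x_2=x'_2,\quad x'_1,\quad c'_0 \]
all cross $c_0$, and each misses the next. Hence $|\theta_0(c_1)-\theta_0(c'_0)|\leq3$. For $\alpha=x_{-2}$ we have $u_{-1}<u_0$, so $|\theta_0(\alpha)-\theta_0(c_{-1})|<\frac32$. Since $t_0\geq6$, it follows that $|\theta_0(\alpha)-\theta_0(c'_0)|>\frac32$. By \eqref{eq:twist},
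\[ i(\alpha,c'_0)>\tfrac12\,i(\alpha,c_0)\,i(c'_0,c_0)\geq i(\alpha,c_0). \]
But $\alpha=x'_{-2}$ too, so interchanging the chains gives the opposite inequality. This contradiction proves $c_0=c'_0$.

The same argument for the twisted $f^{-1}$-chains $(x_{-h})$ and $(x'_{-h})$ gives $c_{-1}=c'_{-1}$. Applying powers of $f$, we get $c_h=c'_h$ for all $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Place the punctures on a horizontal line. Let $x_0$ and $x_1$ be the horizontal arcs from $\infty$ to $p_1$ and to $p_n$. Then $A$ fixes $x_1$, $B$ fixes $x_0$, and $\tau$ fixes both. For each $k$, extend $x_0,x_1$ to a sequence by the rule $x_{h+2}=\beta_k(x_h)$. We have $(x_1,x_2)=(Ax_1,Ax_0)$, so consecutive arcs miss each other and end at different punctures. The associated curves $c^k_h$ satisfy
\begin{equation}\label{eq:curves}
c^k_{-1}=\tau^kB^{-1}c,\qquad c^k_0=c,\qquad c^k_1=Ac,\qquad c^k_2=A\tau^kBc.
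\end{equation}
Non-degeneracy gives $Ac\neq c$ and $Bc\neq c$. So the sequence is a $\beta_k$-chain, and $w_h$ equals $I_A$ for even $h$ and $I_B$ for odd $h$.

Let $\theta$ be the function given by Lemma \ref{lemma:twist} for $c$, and put
\[ a=\theta(Ac)-\theta(B^{-1}c),\qquad b=\theta(A^{-1}c)-\theta(Bc). \]
Use $\theta_0=\theta$ and $\theta_1=\theta\circ A^{-1}$, and transport these by powers of $\beta_k$. By \eqref{eq:curves},
\[ t_h=|k-a|\quad(h\text{ even}),\qquad t_h=|k-b|\quad(h\text{ odd}). \]
So the chain is twisted whenever $k$ lies outside
\[ E=\{k\in\Z:|k-a|<6\}\cup\{k\in\Z:|k-b|<6\}. \]
Each of these two sets consists of at most $12$ consecutive integers.

Suppose that $\gamma\beta_k\gamma^{-1}=\beta_l$ with $k,l\notin E$. Then $\gamma$ carries the chain of $\beta_k$ to a twisted $\beta_l$-chain. By Proposition \ref{prop:rigid} there is $s$ with $\gamma(c^k_h)=c^l_{h+s}$ for all $h$. Multiplying $\gamma$ on the left by a power of $\beta_l$, we may assume that $s\in\{0,1\}$.

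Consider the functions
\[ F(j)=i(\tau^jB^{-1}c,Ac),\qquad G(j)=i(\tau^jBc,A^{-1}c). \]
By Lemma \ref{lemma:twist} both tend to infinity with $|j|$, so neither is periodic. From \eqref{eq:curves},
\[ i\bigl(T^j_{c^k_0}c^k_{-1},\,c^k_1\bigr)=F(k+j),\qquad i\bigl(T^j_{c^l_1}c^l_0,\,c^l_2\bigr)=G(l-j). \]

If $s=0$, applying $\gamma$ gives $F(k+j)=F(l+j)$ for all $j$. Hence $k=l$.

If $s=1$, it gives $F(k+j)=G(l-j)$ for all $j$. In other words $\mu=k+l$ satisfies $F(j)=G(\mu-j)$ for all $j$. At most one integer $\mu$ has this property, because $G$ is not periodic. We also get
\[ I_A=i(c^k_0,c^k_1)=i(c^l_1,c^l_2)=I_B. \]
Finally, the identity $\beta_{k+j}=T^j_{Ac}\,\beta_k\,T_c^{-j}$ holds in $B_n$ for all $k$ and $j$. Since $\gamma(c)=Ac$ and $\gamma(Ac)=\beta_l(c)$,
\[ \gamma\beta_{k+j}\gamma^{-1}=T^j_{\beta_l(c)}\,\beta_l\,T_{Ac}^{-j}=\beta_l\,T_c^j\,T_{Ac}^{-j}\ \sim\ T_{Ac}^{-j}\,\beta_l\,T_c^j=\beta_{l-j} \]
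for every $j\in\Z$.

Thus if (i) fails, then (ii) holds and $I_A=I_B$. The two cases exclude each other because $E$ is finite. The numerical assertions follow from $|E|\leq24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:entropy}]
Fix a finite family $\mathcal F$ of curves that fills $S$, and put $\|\alpha\|=\sum_{d\in\mathcal F}i(\alpha,d)$. We use three standard facts about curves.
\begin{itemize}
\item For each $d$ there is a constant $C_d$ with $i(\alpha,d)\leq C_d\|\alpha\|$ for all $\alpha$.
\item $i(\tau^j\alpha,d)\leq i(\alpha,d)+|j|\,i(\alpha,c)\,i(c,d)$; see \cite[Proposition 3.4]{FM}.
\item $\ent(f)=\max_\alpha\limsup_{N\to\infty}\frac1N\log\|f^N\alpha\|$. By the Nielsen--Thurston classification \cite{FLP}, both sides are the logarithm of the largest dilatation of a pseudo-Anosov piece of $f$, or zero if there is no such piece.
\end{itemize}

For $k\notin E$, apply Claim \ref{claim:growth} to $\alpha=c^k_{-1}$ for $h=0,1,2,\ldots$, starting from $u_{-1}=0<u_0$. Since $u_{2N}=i(\alpha,\beta_k^Nc)$, we obtain
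\begin{equation}\label{eq:lower}
\ent(\beta_k)\geq\log\Bigl(I_AI_B\bigl(|k-a|-\tfrac52\bigr)\bigl(|k-b|-\tfrac52\bigr)\Bigr).
\end{equation}

For the upper bound, let $X\in\{A,B\}$ and $k\neq0$, and put $\alpha'=X\tau^{\pm k}\alpha$. The first two facts give a constant $C\geq1$, independent of $k$ and $\alpha$, such that
\[ i(\alpha',c)\leq|k|I_X\,i(\alpha,c)+C\|\alpha\|,\qquad\|\alpha'\|\leq C|k|\,i(\alpha,c)+C\|\alpha\|. \]
Hence the quantity $\nu(\alpha)=i(\alpha,c)+C\|\alpha\|/|k|$ satisfies $\nu(\alpha')\leq(|k|I_X+C^2)\,\nu(\alpha)$. Since $\beta_k=(A\tau^k)(B\tau^{-k})$, this yields
\[ \ent(\beta_k)\leq\log\bigl((|k|I_A+C^2)(|k|I_B+C^2)\bigr). \]
Together with \eqref{eq:lower} this proves the theorem.
\end{proof}

For Theorem \ref{theorem:hyp} we follow the plan of \cite{SS,St2}, which is to find a conjugacy invariant that depends on $k$ in an explicit way. Ours is the trace of the braid axis in the holonomy of the link complement.

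\begin{proof}[Proof of Theorem \ref{theorem:hyp}]
Let $e_1,\ldots,e_n\in\pi_1(S^3\setminus\widehat\beta)$ be the standard meridians at the top of the box $A$, and put $z=e_2\cdots e_{n-1}$. The element $z$ is non-trivial in homology.

We first check that $z$ commutes with neither $e_1$ nor $e_n$. Otherwise, by hyperbolicity, $z$ lies in a peripheral subgroup of the component $K_0$ containing that edge strand. Then there is an integer $q$ such that every component $K\neq K_0$ contains exactly $q\cdot\lk(K_0,K)$ of the middle strands. In case (a) all middle strands would belong to $K_0$, and the link would have at most two components. In case (b) we would get $\lk(K_0,K)=q=\pm1$ for every middle strand $K$. Both conclusions are excluded.

Next we locate the axis of $\beta_k$ in the complement of $\widehat\beta$. In $\widehat{\beta_k}$, the box $A$ and the closing arc of the first strand lie in a ball $V$. Its boundary meets the link in the middle strands above and below $A$, and its equator represents $z$. Rotate $V$ through $k$ full turns about the direction of the strands, tapering the rotation in a collar of $\partial V$. This isotopy cancels $\tau^k$ and $\tau^{-k}$, so it takes $\widehat{\beta_k}$ to $\widehat\beta$.

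The axis is freely homotopic to the product of the loop $e_1$ inside $V$ and the loop $ze_n$ outside $V$. The rotation conjugates the first loop, relative to the second, by $z^{\epsilon k}$, where the sign $\epsilon$ depends only on conventions. So the axis is taken to the free homotopy class of
\[ v_k=z^{\epsilon k}\,e_1\,z^{-\epsilon k}\cdot ze_n. \]
If $\beta_k\sim\beta_l$, there is therefore an orientation-preserving homeomorphism of the pair $(S^3,\widehat\beta)$ that takes the class of $v_k$ to the class of $v_l$.

The holonomy of the hyperbolic structure lifts to $SL_2(\mathbb C)$ \cite{Cu}. The meridians form a basis of the first homology, so there is exactly one lift $\rho$ in which all meridians have trace $2$. By Mostow--Prasad rigidity, the homeomorphism above preserves the character of $\rho$. Thus $\beta_k\sim\beta_l$ implies $\tr\rho(v_k)=\tr\rho(v_l)$.

Put $Z=\rho(z^\epsilon)$, $P=\rho(e_1)$ and $Q=\rho(ze_n)$, so that $\rho(v_k)=Z^kPZ^{-k}Q$. In a torsion-free Kleinian group, two elements with a common fixed point at infinity commute. So neither $P$ nor $Q$ fixes a fixed point of $Z$.

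If $Z$ is loxodromic, conjugate it to $\mathrm{diag}(\zeta,\zeta^{-1})$, where $|\zeta|\neq1$. Then
\[ \tr\rho(v_k)=P_{11}Q_{11}+P_{22}Q_{22}+P_{12}Q_{21}\zeta^{2k}+P_{21}Q_{12}\zeta^{-2k}, \]
and all off-diagonal entries of $P$ and $Q$ are non-zero. Equality of the traces for $k\neq l$ gives $\zeta^{2(k+l)}=P_{21}Q_{12}/(P_{12}Q_{21})$, which determines $k+l$.

If $Z$ is parabolic, conjugate it to $\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $\tr\rho(v_k)$ is a quadratic polynomial in $k$ with leading coefficient $-P_{21}Q_{21}\neq0$. Again, equality for $k\neq l$ determines $k+l$.
\end{proof}

\begin{remark*}
Both cases of Theorem \ref{theorem:main} occur, and the set $E$ cannot be omitted. For $A=\sigma_1$ and $B=\sigma_{n-1}$, conjugation by the half twist shows that $\beta_k\sim\beta_{-k}$. So (ii) holds, and the factor $1/2$ in the count of conjugacy classes is optimal.

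For $n=4$, $A=\sigma_1$ and $B=\sigma_3^2\tau^r$ we have $I_A=2$ and $I_B=4$, so (i) holds. Nevertheless $\beta_0=\sigma_1\sigma_3^2\tau^r$ is conjugate to $\beta_r=\sigma_1\tau^r\sigma_3^2$, for every $r$.
\end{remark*}

The constant $24$ comes from the error term in \eqref{eq:twist}, and we do not claim that it is sharp. For $k\in E$ the chain of $\beta_k$ need not be twisted, and Proposition \ref{prop:rigid} says nothing about it. The coincidence in the last example is still compatible with subsymmetry, so what remains open is the following question about these few iterates.

\begin{question}
Is every non-degenerate exchange move subsymmetric? In particular, can the bound $26$ in Theorem \ref{theorem:main} always be replaced by $2$?
\end{question}

\begin{thebibliography}{FLP}

\bibitem[Be]{Be} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

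\bibitem[BM]{BM} J. Birman and W. Menasco, \emph{Studying links via closed braids VI: a nonfiniteness theorem}, Pacific J. Math. \textbf{156} (1992), 265--285.

\bibitem[Cu]{Cu} M. Culler, \emph{Lifting representations to covering groups}, Adv. Math. \textbf{59} (1986), 64--70.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Fa]{Fa} A. Fathi, \emph{Dehn twists and pseudo-Anosov diffeomorphisms}, Invent. Math. \textbf{87} (1987), 129--151.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[It]{It} T. Ito, \emph{A non-degenerate exchange move always produces infinitely many non-conjugate braids}, arXiv:1908.01485.

\bibitem[SS]{SS} R. Shinjo and A. Stoimenow, \emph{Exchange moves and nonconjugate braid representatives of knots}, Nagoya Math. J., published online 2019; see also arXiv:1103.2510.

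\bibitem[St1]{St1} A. Stoimenow, \emph{Exchangeability and non-conjugacy of braid representatives}, Internat. J. Comput. Geom. Appl. \textbf{31} (2021).

\bibitem[St2]{St2} A. Stoimenow, \emph{Subsymmetric exchanged braids and the Burau matrix}, Proc. Roy. Soc. Edinburgh Sect. A, published online 2023.

\end{thebibliography}

\end{document}
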